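\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fancybox}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tor}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\drho}{\frac{\dd}{\dd\rho}\Big|_{\rho=0}}

\title{A martingale proof of the gradient estimate\\ for a Wasserstein diffusion on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\shadowbox{
\begin{minipage}{14cm}
\textbf{Abstract.}
We give a short proof of Marx's Bismut-Elworthy inequality for a diffusion on the space of probability measures on the circle. For a polynomial test function, the inequality follows from two conditional expectations of one finite-dimensional martingale and from an elementary interpolation inequality. The Stone-Weierstrass theorem gives the general case. The argument needs less regularity than the original one, and it improves the rate of blow-up from $t^{-(2+\theta)}$ to $t^{-(7/4+\theta/2)}$.
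\end{minipage}
}
\end{center}

\section{Introduction}

Since the construction of the Wasserstein diffusion by von Renesse and Sturm~\cite{vRS09}, a natural question has been whether a noise acting on probability measures can smooth functions as Brownian motion does on $\R^n$. In finite dimension, smoothing is quantified by the bound $\|\nabla P_t\phi\|_{L_\infty}\leq Ct^{-1/2}\|\phi\|_{L_\infty}$, a consequence of the Bismut-Elworthy-Li formula~\cite{Bis84,EL94}. For measure-valued processes, Marx obtained a restoration of uniqueness for McKean-Vlasov equations~\cite{Mar21} and a gradient estimate on the circle~\cite{Mar20}. More recently, von Renesse, Wang and Wei\ss~\cite{vRWW25} proved a strong Feller property for a different model, driven by a reflected Ornstein-Uhlenbeck noise.

The purpose of this paper is to give a simpler proof of the main theorem of~\cite{Mar20}.

\subsection{The gradient estimate}

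Consider particles indexed by $u\in[0,1]$ and moving according to
\begin{align}
\label{eq:particles}
x_t^g(u)=g(u)+\sum_{k\in\Z}f_k\int_0^t\Re\big(e^{-ikx_s^g(u)}\,\dd W_s^k\big)+\beta_t .
\end{align}
The complex Brownian motions $W=(W^k)_{k\in\Z}$ form the common noise, and the real Brownian motion $\beta$ is the idiosyncratic noise. The coefficients $f_k$ decay like $|k|^{-\alpha}$, and $g$ is the quantile function of a positive density on $\tor=\R/2\pi\Z$. Let $\mu_t^g$ be the law on $\tor$ of a uniformly chosen particle, conditionally on $W$, and let $P_t\phi(\mu_0^g)=\E[\phi(\mu_t^g)]$.

For $\theta\in(0,1)$, $\alpha=\frac72+\theta$, $g$ of class $\mathcal C^{3+\theta}$ and $\phi$ regular, Marx's theorem asserts that
\begin{align}
\label{eq:marx}
\left|\drho P_t\phi(\mu_0^{g+\rho h})\right|\leq C_g\,\frac{\|\phi\|_{L_\infty}}{t^{2+\theta}}\,\|h\|_{\mathcal C^1},\qquad t\in(0,T],
\end{align}
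for all $1$-periodic $\mathcal C^1$-functions $h$. The constant $C_g$ is controlled by the supremum norms of $g'$, $g''$, $g'''$ and $1/g'$. We prove the same inequality with the smaller exponent $\alpha/2$ in place of $2+\theta$, for every $\alpha>\frac52$ and every $g$ of class $\mathcal C^2$. See Theorem~\ref{theo:main} and Remark~\ref{rem:marx}.

\subsection{Comments on the proof}

In~\cite{Mar20}, the transported perturbation is mollified and then absorbed by a Girsanov transformation of $W$. The mollification error is treated by a second Girsanov transformation, acting on $\beta$, and is finally removed by a bootstrap over dyadic times. This requires localization, a Yamada-Watanabe representation and a study of Lions derivatives on the torus.

None of these steps occurs below. We follow a single quantity, $V(s)=\E\int\psi_s^2\,\dd\mu_s^g$, where $\psi_s$ is the centered linear functional derivative of $P_{t-s}\phi$ at $\mu_s^g$. The gradient is controlled by $V(0)^{1/2}$. If $p_s$ denotes the density of $\mu_s^g$, the proof consists of three observations.
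\begin{itemize}
\item[-] The idiosyncratic noise makes $V$ increase at rate at least $\E\int(\psi_s')^2\,\dd\mu_s^g$.
\item[-] The common noise controls $\int_0^t\|p_s\psi_s'\|_{H^{-\alpha}}^2\,\dd s$, because this integral is comparable to the quadratic variation of a martingale bounded by $\|\phi\|_{L_\infty}$.
\item[-] The $L_2$-norm of $\psi_s$ interpolates between these two norms of $\psi_s'$.
\end{itemize}
It then suffices to differentiate $(t-s)^\alpha V(s)$. Since the final bound involves only $\|\phi\|_{L_\infty}$, we may take $\phi$ to be a polynomial in the measure. In that case the first two observations reduce to It\^o's formula for finitely many particles.

Several ingredients come from earlier work. The use of $W$ for low frequencies and of $\beta$ for high frequencies is due, for this model, to Marx. The centered functional derivative and the integration by parts in Lemma~\ref{lem:gradient} also appear in~\cite{Mar20}, although we use no result of that paper. Combining control of low modes with dissipation of high modes is a familiar principle, see Lebeau and Robbiano~\cite{LR95} and Hairer and Mattingly~\cite{HM06}. Liu and Xiang~\cite{LX26} relate observability inequalities to the asymptotic strong Feller property.

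Comparing a time-weighted squared gradient with the variance of $\phi$ is the Bakry-\'Emery route to reverse Poincar\'e inequalities, see~\cite[Section 4.7]{BGL14} and, for degenerate noise,~\cite{BGHKM23}. The duality between polynomials and $n$-particle motions is classical~\cite{Daw93,LJR04}. Martingale representations like~\eqref{eq:M} are studied in~\cite{DM26} for an additive common noise. Our contribution is the quantity $V$, together with the way the three observations close the estimate.

We do not discuss the optimality of the exponent. According to~\cite{Mar20}, Marx's thesis reaches the rate $t^{-(1+\theta)}$ when both $g$ and $h$ are of class $\mathcal C^{4+\theta}$. That is a different statement, which we do not address.

\subsection*{Organization of the paper}

Section~\ref{sec:statement} contains the setting and the theorem. Polynomial test functions are introduced in Section~\ref{sec:preparation}. The first two observations are proved in Section~\ref{sec:noises} and the third in Section~\ref{sec:density}. They are combined in Section~\ref{sec:proof}. A standard moment bound for the flow is proved in the appendix.

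\section{Statement of the main result}
\label{sec:statement}

\subsection{The flow on the torus}

Fix $T>0$. Let $\beta$, $W^{\Re,k}$ and $W^{\Im,k}$, $k\in\Z$, be independent standard real Brownian motions, and put $W^k=W^{\Re,k}+iW^{\Im,k}$. We realize $(W,\beta)$ on a product space $\Omega^W\times\Omega^\beta$, with partial expectations $\E^W$ and $\E^\beta$. Write $\kk=(1+k^2)^{1/2}$.

\begin{defin}
A real sequence $f=(f_k)_{k\in\Z}$ has \emph{order $\alpha$} if $\kk^\alpha|f_k|$ is bounded above and bounded away from zero.
\end{defin}

From now on, $f$ has order $\alpha>\frac52$. The letter $C$ denotes constants depending only on $f$, $\alpha$ and $T$. Enumerate the functions $f_k\cos(kx)$ and $f_k\sin(kx)$, $k\in\Z$, as $(\sigma_j)_{j\geq1}$, and enumerate the corresponding Brownian motions $W^{\Re,k}$ and $W^{\Im,k}$ as $(B^j)_{j\geq 1}$. The solution to~\eqref{eq:particles} is then $x_t^g=Z_t\circ g$, where
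\begin{align}
\label{eq:flow}
Z_t(x)=x+\sum_j\int_0^t\sigma_j(Z_s(x))\,\dd B_s^j+\beta_t,\qquad x\in\R.
\end{align}

For small $\delta>0$ we have $\sum_j\|\sigma_j\|^2_{\mathcal C^{2+\delta}}<\infty$. Under this condition, the classical theorem on stochastic flows~\cite[Section 4.6]{Kun90} states the following. Equation~\eqref{eq:flow} has a pathwise unique strong solution. For a suitable version, every $Z_t$ is an increasing $\mathcal C^2$-diffeomorphism of $\R$, and $Z$, $Z'$, $Z''$ are continuous in $(t,x)$. The space derivatives $Z'$ and $Z''$ solve the equations obtained by differentiating~\eqref{eq:flow}. By uniqueness, $Z_t(x+2\pi)=Z_t(x)+2\pi$.

For a positive function $p\in H^1(\tor)$, set
\[
R(p):=\|p\|_{L_\infty}+\|1/p\|_{L_\infty}+\|p'\|_{L_2}\geq 1 .
\]

\begin{lemma}
\label{lem:flow}
The random variable $\Lambda:=\sup_{t\leq T}R(Z_t')$ has finite moments of all orders.
\end{lemma}

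The proof is given in the appendix.

\subsection{The semi-group and the test functions}

Let $\mathscr G^m$ be the set of $\mathcal C^m$-functions $g:\R\to\R$ with $g'>0$ and $g(\cdot+1)=g+2\pi$. Let $\Delta^m$ be the set of $1$-periodic $\mathcal C^m$-functions. For $g\in\mathscr G^2$ and $h\in\Delta^1$, put
\[
N(g):=\|g'\|_{L_\infty}+\|1/g'\|_{L_\infty}+\|g''\|_{L_\infty}\geq1,
\qquad
\|h\|_{\mathcal C^1}:=\|h\|_{L_\infty}+\|h'\|_{L_\infty}.
\]
The lift of a function $\phi:\mathcal P_2(\R)\to\R$ is the map $\widehat\phi(X):=\phi(\mathrm{Law}(X))$ on $L_2([0,1]\times\Omega^\beta)$.

\begin{defin}
\label{def:phi}
We call $\phi$ \emph{admissible} if it has the following two properties.
\begin{itemize}
\item[$(\phi1)$] $\phi$ is bounded and continuous, and $\phi(\mu)$ depends only on the image of $\mu$ on $\tor$.
\item[$(\phi2)$] $\widehat\phi$ is Fr\'echet differentiable and $\sup_X\|D\widehat\phi(X)\|_{L_2}<\infty$.
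\end{itemize}
\end{defin}

These are the first two assumptions of~\cite{Mar20}, since $\|D\widehat\phi(X)\|_{L_2}^2=\int|\partial_\mu\phi(\mu)|^2\,\dd\mu$ when $X$ has law $\mu$. The third assumption made there, that $D\widehat\phi$ is Lipschitz, will not be needed.

By $(\phi1)$, we may regard $\phi$ as a function on the compact space $\mathcal P(\tor)$. This function is continuous, because the projection $\mathcal P([0,2\pi])\to\mathcal P(\tor)$ is a continuous surjection between compact metric spaces, hence a quotient map.

For $g\in\mathscr G^1$, let $\mu_t^g\in\mathcal P(\tor)$ be the image of $\mathrm{Leb}_{[0,1]}\otimes\mathbb P^\beta$ under $x_t^g$ modulo $2\pi$. It is a function of $(W_s)_{s\leq t}$. For $\phi$ continuous on $\mathcal P(\tor)$, the semi-group is given by
\[
P_t\phi(\mu_0^g):=\E^W\big[\phi(\mu_t^g)\big]=\E^W\big[\widehat\phi(x_t^g)\big].
\]
The last expression makes sense because $\E\int_0^1|x_t^g-g|^2\,\dd u=t\,(1+\sum_kf_k^2)$ is finite.

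\subsection{The main theorem}

\begin{theo}
\label{theo:main}
Let $f$ have order $\alpha>\frac52$. There is a constant $C$, depending only on $f$, $\alpha$ and $T$, with the following property. For every admissible $\phi$, every $g\in\mathscr G^2$, $h\in\Delta^1$ and $t\in(0,T]$, the derivative below exists and
\begin{align}
\label{eq:main}
\left|\drho P_t\phi(\mu_0^{g+\rho h})\right|
\leq C\,N(g)^{14\alpha+3}\;\frac{\|\phi\|_{L_\infty}}{t^{\alpha/2}}\;\|h\|_{\mathcal C^1}.
\end{align}
\end{theo}

\begin{rem}
\label{rem:marx}
If $\alpha=\frac72+\theta$, then $t^{-\alpha/2}\leq T^{1/4+\theta/2}\,t^{-(2+\theta)}$ on $(0,T]$. Thus~\eqref{eq:marx} holds with $C_g=CT^{1/4+\theta/2}N(g)^{14\alpha+3}$. This is the main theorem of~\cite{Mar20}, including the dependence of $C_g$ on $g$.
\end{rem}

\section{Preparation for the proof}
\label{sec:preparation}

A \emph{polynomial} on $\mathcal P(\tor)$ is a function
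\[
\phi(\mu)=\int_{\tor^n}a\;\dd\mu^{\otimes n},\qquad n\geq1,\quad a\in\mathcal C^\infty(\tor^n).
\]
Symmetrizing $a$ does not change $\phi$, so we take $a$ symmetric. Throughout, $\|\phi\|_{L_\infty}$ is the supremum of $|\phi|$ over $\mathcal P(\tor)$, which may be much smaller than the supremum of $|a|$. In Sections~\ref{sec:preparation} and~\ref{sec:noises}, we fix a polynomial $\phi$, a time $t\in(0,T]$ and $g\in\mathscr G^2$, and we write $\mu_s=\mu_s^g$.

Enlarge the product space with independent uniform variables $U^1,\dots,U^n$ on $[0,1]$ and independent Brownian motions $\beta^1,\dots,\beta^n$. Let $X^i$ be the solution to~\eqref{eq:flow} started at $g(U^i)$ and driven by $(W,\beta^i)$. Conditionally on $W$, the particles $X_s^1,\dots,X_s^n$ are independent, each with law $\mu_s$ on $\tor$. The process $X=(X^1,\dots,X^n)$ has generator
\[
L=\frac12\sum_{i=1}^n\partial_i^2+\frac12\sum_{i,l=1}^n\Big(\sum_j\sigma_j(x_i)\sigma_j(x_l)\Big)\partial_i\partial_l .
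\]
This operator is uniformly elliptic, with bounded Lipschitz coefficients. By Schauder theory~\cite[Chapter IV, Theorem 5.1]{LSU68}, the backward equation
\[
\partial_sa_s+La_s=0\quad\text{on }[0,t]\times\R^n,\qquad a_t=a,
\]
has a unique solution in the H\"older space $\mathcal C^{1+\delta/2,\,2+\delta}$, for $\delta\in(0,1)$. By uniqueness, $a_s$ is periodic and symmetric. It does not depend on $g$. It\^o's formula gives
\begin{align}
\label{eq:ito}
a_s(X_s)=a_0(X_0)+\sum_{i=1}^n\int_0^s\partial_ia_r(X_r)\Big(\sum_j\sigma_j(X_r^i)\,\dd B_r^j+\dd\beta_r^i\Big).
\end{align}

For $s\in[0,t]$ and $x\in\tor$, define
\begin{gather*}
M_s:=\int a_s\,\dd\mu_s^{\otimes n},\qquad
\psi_s(x):=n\Big(\int a_s(x,\cdot)\,\dd\mu_s^{\otimes(n-1)}-M_s\Big),\\
V(s):=\E\int_\tor\psi_s^2\,\dd\mu_s .
\end{gather*}
Then $M_t=\phi(\mu_t)$ and $\int\psi_s\,\dd\mu_s=0$. The function $\psi_0$ is deterministic. Moreover, $\psi_s$ and $\psi_s'$ are bounded uniformly in $s$ and in the randomness.

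\begin{lemma}
\label{lem:gradient}
For every $h\in\Delta^1$,
\[
\left|\drho P_t\phi(\mu_0^{g+\rho h})\right|\leq N(g)^3\,\|h\|_{\mathcal C^1}\,V(0)^{1/2}.
\]
\end{lemma}

\begin{proof}
Taking expectations in~\eqref{eq:ito}, which is valid for any $g\in\mathscr G^1$, we find
\[
P_t\phi(\mu_0^g)=\E[a(X_t)]=\int_{[0,1]^n}a_0\big(g(u_1),\dots,g(u_n)\big)\,\dd u .
\]
We differentiate, use the symmetry of $a_0$ and integrate by parts:
\[
\drho P_t\phi(\mu_0^{g+\rho h})=\int_0^1\psi_0'(g(u))\,h(u)\,\dd u=-\int_0^1\psi_0(g(u))\,\Big(\frac h{g'}\Big)'(u)\,\dd u .
\]
The boundary terms cancel by periodicity. Since $|(h/g')'|\leq N(g)^3\|h\|_{\mathcal C^1}$, the Cauchy-Schwarz inequality concludes the proof.
\end{proof}

\section{Analysis of the two noises}
\label{sec:noises}

For $\mu\in\mathcal P(\tor)$ and $\psi\in\mathcal C^1(\tor)$, let
\[
\Gamma(\mu,\psi):=\sum_j\Big(\int_\tor\sigma_j\,\psi'\,\dd\mu\Big)^2=\sum_{k\in\Z}f_k^2\,\Big|\int_\tor e^{ikx}\psi'(x)\,\dd\mu(x)\Big|^2 .
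\]
The following proposition contains all the information that we need about $\psi_s$. Its constant does not depend on the degree $n$.

\begin{prop}
\label{prop:noises}
The function $V$ is absolutely continuous on $[0,t]$, and
\begin{gather}
\label{eq:idio}
V'(s)\geq\E\int_\tor(\psi_s')^2\,\dd\mu_s\quad\text{for almost every }s,\\
\label{eq:common}
\E\bigg[\Big(\int_0^t\Gamma(\mu_s,\psi_s)\,\dd s\Big)^2\bigg]^{1/2}\leq C\,\|\phi\|_{L_\infty}^2 .
\end{gather}
\end{prop}

\begin{proof}
We condition~\eqref{eq:ito} first on $W$, then on $(W,U^1,\beta^1)$. In both cases, conditioning means integrating out the other coordinates of the product space. A stochastic integral against a Brownian motion that is integrated out has conditional expectation zero. For a Brownian motion that is kept, the conditional expectation passes inside the integral. These two rules are immediate for step integrands, and they extend by It\^o's isometry. They apply to the series in~\eqref{eq:ito}, which converges in $L_2$ because $\nabla a_r$ and $\sum_j\sigma_j^2$ are bounded.

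By conditional independence of the particles,
\begin{align}
\label{eq:conditional}
\begin{aligned}
\E\big[a_s(X_s)\,\big|\,W\big]&=M_s,\\
n\,\E\big[a_s(X_s)\,\big|\,W,U^1,\beta^1\big]&=nM_s+\psi_s(X_s^1),\\
n\,\E\big[\partial_1a_s(X_s)\,\big|\,W,U^1,\beta^1\big]&=\psi_s'(X_s^1).
\end{aligned}
\end{align}

\textbf{The common noise.} When we condition on $W$, all the integrals against the $\beta^i$ disappear. By symmetry, the $n$ particles contribute equally to the remaining terms. Hence
\begin{align}
\label{eq:M}
M_s=M_0+\sum_j\int_0^s\Big(\int_\tor\sigma_j\,\psi_r'\,\dd\mu_r\Big)\dd B_r^j .
\end{align}
So $M$ is a continuous martingale with $\langle M\rangle_t=\int_0^t\Gamma(\mu_s,\psi_s)\,\dd s$. Its terminal value is $\phi(\mu_t)$, so $|M_s|\leq\|\phi\|_{L_\infty}$ for all $s\leq t$. The Burkholder-Davis-Gundy inequality $\E[\langle M\rangle_t^2]\leq C\,\E[\sup_{s\leq t}|M_s-M_0|^4]$ gives~\eqref{eq:common}.

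\textbf{The idiosyncratic noise.} Now condition~\eqref{eq:ito} on $(W,U^1,\beta^1)$, subtract~\eqref{eq:M} and multiply by $n$. By~\eqref{eq:conditional},
\[
\psi_s(X_s^1)=\psi_0(X_0^1)+\int_0^s\psi_r'(X_r^1)\,\dd\beta_r^1+\sum_j\int_0^sH_r^j\,\dd B_r^j
\]
for some progressively measurable processes $H^j$ with $\E\int_0^t\sum_j(H^j_r)^2\,\dd r<\infty$. The three terms on the right are orthogonal in $L_2$. Since $X_s^1$ has law $\mu_s$ given $W$, It\^o's isometry yields
\[
V(s)=V(0)+\int_0^s\E\Big[\int_\tor(\psi_r')^2\,\dd\mu_r+\sum_j(H_r^j)^2\Big]\dd r .
\]
This proves the absolute continuity of $V$ and~\eqref{eq:idio}.
\end{proof}

\section{Analysis of the density}
\label{sec:density}

The quantities in Proposition~\ref{prop:noises} are linked by a deterministic inequality. Its constant depends on the density of the measure, which we estimate afterwards.

\subsection{An interpolation inequality}

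\begin{lemma}
\label{lem:interpolation}
Let $\mu\in\mathcal P(\tor)$ have a positive density $p\in H^1(\tor)$, and let $\psi\in\mathcal C^1(\tor)$ satisfy $\int\psi\,\dd\mu=0$. Then for every $\eps>0$,
\[
\int_\tor\psi^2\,\dd\mu\leq\eps\int_\tor(\psi')^2\,\dd\mu+C\,R(p)^{7\alpha}\,\eps^{1-\alpha}\,\Gamma(\mu,\psi).
\]
\end{lemma}

\begin{proof}
Write $R=R(p)$, $A=(\int\psi^2\,\dd\mu)^{1/2}$ and $J=p\psi'$. We use the Sobolev norms
\[
\|w\|_{H^r}^2=\frac1{2\pi}\sum_{k\in\Z}\kk^{2r}\Big|\int_\tor e^{ikx}w(x)\,\dd x\Big|^2 .
\]
Because $\psi$ is centered, $\chi(x):=\int_0^x\psi p$ is periodic. Also $|\chi|\leq A$. The function $w:=\chi/p$ has derivative $w'=\psi-\chi p'/p^2$, so that
\[
\|w\|_{H^1}\leq\|w\|_{L_2}+\|w'\|_{L_2}\leq\big(\sqrt{2\pi}\,R+R^{1/2}+R^3\big)A\leq5R^3A .
\]
An integration by parts gives
\[
A^2=\int_\tor\psi\,\chi'\,\dd x=-\int_\tor Jw\,\dd x\leq5R^3A\,\|J\|_{H^{-1}} .
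\]
For $\eta>0$ we have $\kk^{-2}\leq\eta+\eta^{1-\alpha}\kk^{-2\alpha}$, as one sees by separating the cases $\eta\kk^2\geq1$ and $\eta\kk^2<1$. Therefore
\[
A^2\leq25R^6\|J\|_{H^{-1}}^2\leq25R^6\Big(\eta\,\|J\|_{L_2}^2+\eta^{1-\alpha}\|J\|_{H^{-\alpha}}^2\Big).
\]
Finally, $\|J\|_{L_2}^2\leq R\int(\psi')^2\,\dd\mu$, and the lower bound on $|f_k|$ gives $\|J\|_{H^{-\alpha}}^2\leq C\,\Gamma(\mu,\psi)$. It remains to choose $\eta=\eps/(25R^7)$.
\end{proof}

\subsection{A bound on the density}

\begin{lemma}
\label{lem:density}
Let $g\in\mathscr G^2$. Almost surely, for all $s\leq T$, the measure $\mu_s^g$ has a positive density $p_s\in H^1(\tor)$, and
\[
R(p_s)\leq R_*:=4N(g)^4\,\E^\beta[\Lambda^4].
\]
\end{lemma}

\begin{proof}
Write $N=N(g)$ and $y=Z_s\circ g$. Both $y'$ and $1/y'$ are bounded by $\Lambda N$. From $y''=Z_s''(g)(g')^2+Z_s'(g)g''$ and the change of variables $x=g(u)$, we get
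\[
\|y''\|_{L_2[0,1]}\leq\Lambda N^{3/2}+\Lambda N\leq2(\Lambda N)^{3/2}.
\]
The image of $\mathrm{Leb}_{[0,1]}$ under $y$ has a density $q$ on $\tor$, given by $q\circ y=1/y'$. Thus
\[
\|q'\|_{L_2}^2=\int_0^1\frac{(y'')^2}{(y')^5}\,\dd u\leq4(\Lambda N)^8,
\qquad\text{and hence}\qquad R(q)\leq4(\Lambda N)^4 .
\]
The density of $\mu_s^g$ is $p_s=\E^\beta[q]$, and $\E^\beta[\Lambda^4]$ is almost surely finite by Lemma~\ref{lem:flow}. So $p_s\in H^1(\tor)$ with $p_s'=\E^\beta[q']$. Minkowski's inequality and Jensen's inequality $1/p_s\leq\E^\beta[1/q]$ now give $R(p_s)\leq\E^\beta[R(q)]\leq R_*$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof (Theorem~\ref{theo:main})]
\textbf{Polynomial test functions.} Let $\phi$ be a polynomial. For $s<t$, apply Lemma~\ref{lem:interpolation} to $(\mu_s,\psi_s)$ with $\eps=(t-s)/\alpha$. Multiply by $\alpha(t-s)^{\alpha-1}$ and take expectations. By~\eqref{eq:idio} and Lemma~\ref{lem:density}, for almost every $s$,
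\[
-\frac{\dd}{\dd s}\big[(t-s)^\alpha V(s)\big]
=\alpha(t-s)^{\alpha-1}V(s)-(t-s)^\alpha V'(s)
\leq C\,\E\big[R_*^{7\alpha}\,\Gamma(\mu_s,\psi_s)\big].
\]
Integrate over $[0,t]$, then use the Cauchy-Schwarz inequality,~\eqref{eq:common} and Lemma~\ref{lem:flow}:
\begin{align*}
t^\alpha V(0)\leq C\,\E\Big[R_*^{7\alpha}\int_0^t\Gamma(\mu_s,\psi_s)\,\dd s\Big]
&\leq C\,\E\big[R_*^{14\alpha}\big]^{1/2}\|\phi\|_{L_\infty}^2\\
&\leq C\,N(g)^{28\alpha}\|\phi\|_{L_\infty}^2 .
\end{align*}
Together with Lemma~\ref{lem:gradient}, this proves~\eqref{eq:main} for polynomials.

\textbf{Existence of the derivative.} Let $\phi$ be admissible and $h\in\Delta^1$. The quotient $\rho^{-1}(x_t^{g+\rho h}-x_t^g)$ is bounded by $\Lambda\|h\|_{L_\infty}$ and converges pointwise to $Z_t'(g)h$ as $\rho\to0$. For almost every $W$, it therefore converges in $L_2([0,1]\times\Omega^\beta)$. By $(\phi2)$, $\widehat\phi$ is differentiable and Lipschitz. The chain rule and dominated convergence give
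\begin{align}
\label{eq:derivative}
\drho P_t\phi(\mu_0^{g+\rho h})=\E^W\Big[D\widehat\phi(x_t^g)\cdot\big(Z_t'(g)\,h\big)\Big].
\end{align}
The right-hand side is linear in $h$ and continuous for the supremum norm.

\textbf{Conclusion.} Suppose first that $h\in\Delta^2$. For small $|\rho|$, we have $g+rh\in\mathscr G^2$ whenever $|r|\leq|\rho|$. The first step and the mean value theorem give, for every polynomial $\phi$,
\begin{align}
\label{eq:increment}
\big|P_t\phi(\mu_0^{g+\rho h})-P_t\phi(\mu_0^g)\big|
\leq C\,|\rho|\sup_{|r|\leq|\rho|}N(g+rh)^{14\alpha+3}\;\frac{\|\phi\|_{L_\infty}}{t^{\alpha/2}}\;\|h\|_{\mathcal C^1}.
\end{align}
Polynomials form an algebra: products correspond to tensor products of kernels, and sums are formed after adding dummy variables. This algebra contains the constants and separates the points of the compact space $\mathcal P(\tor)$. By the Stone-Weierstrass theorem, it is uniformly dense in $\mathcal C(\mathcal P(\tor))$.

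Both sides of~\eqref{eq:increment} are continuous under uniform convergence of $\phi$, so~\eqref{eq:increment} holds for every admissible $\phi$. Dividing by $|\rho|$ and letting $\rho\to0$, we obtain~\eqref{eq:main} for $h\in\Delta^2$. Since $\Delta^2$ is dense in $\Delta^1$ and~\eqref{eq:derivative} is continuous in $h$, the inequality extends to every $h\in\Delta^1$.
\end{proof}

\appendix

\section{Appendix: moments of the flow}

\begin{proof}[Proof (Lemma~\ref{lem:flow})]
The sums
\[
\sum_j(\sigma_j')^2=\sum_kk^2f_k^2=:\kappa,\qquad\sum_j(\sigma_j'')^2=\sum_kk^4f_k^2
\]
are finite and constant in space, and $\sum_j\sigma_j'\sigma_j''=0$. Fix $x$ and omit it from the notation. The derivatives of the flow start from $Z_0'=1$ and $Z_0''=0$, and they satisfy
\[
\dd Z_t'=Z_t'\sum_j\sigma_j'(Z_t)\,\dd B_t^j,\qquad
\dd Z_t''=\sum_j\big(\sigma_j'(Z_t)Z_t''+\sigma_j''(Z_t)(Z_t')^2\big)\dd B_t^j .
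\]
By It\^o's formula, the solutions to these linear equations are
\[
Z_t'=\exp\Big(\sum_j\int_0^t\sigma_j'(Z_s)\,\dd B_s^j-\frac{\kappa t}2\Big),\qquad
Z_t''=Z_t'\sum_j\int_0^t\sigma_j''(Z_s)\,Z_s'\,\dd B_s^j .
\]
The martingale in the exponential is a Brownian motion with variance $\kappa t$. Hence $\sup_{t\leq T}Z_t'$ and $\sup_{t\leq T}1/Z_t'$ have moments of all orders, bounded uniformly in $x$. By the Burkholder-Davis-Gundy and H\"older inequalities, so does $\sup_{t\leq T}|Z_t''|$.

The periodic function $Z_t'$ has mean $1$, so it takes the value $1$. Consequently,
\[
\|Z_t'\|_{L_\infty}\leq1+\int_\tor|Z_t''|\,\dd x,\qquad
\|1/Z_t'\|_{L_\infty}\leq1+\int_\tor\frac{|Z_t''|}{(Z_t')^2}\,\dd x .
\]
In these two integrals and in $\|Z_t''\|_{L_2}$, we bound the integrand by its supremum over $t\leq T$. H\"older's inequality and the pointwise moment bounds then show that all moments of $\Lambda$ are finite.
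\end{proof}

\begin{thebibliography}{BGHKM23}

\bibitem[BGHKM23]{BGHKM23}
F.~Baudoin, M.~Gordina, D.~P. Herzog, J.~Kim and T.~Melcher.
Functional inequalities for a family of infinite-dimensional diffusions with degenerate noise.
arXiv:2311.01440, 2023.

\bibitem[BGL14]{BGL14}
D.~Bakry, I.~Gentil and M.~Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem[Bis84]{Bis84}
J.-M. Bismut.
\emph{Large Deviations and the Malliavin Calculus}. Birkh\"auser, 1984.

\bibitem[Daw93]{Daw93}
D.~A. Dawson.
Measure-valued Markov processes.
In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XXI}, Lecture Notes in Math. 1541. Springer, 1993.

\bibitem[DM26]{DM26}
M.~F. Djete and M.~Martini.
A McKean-Vlasov semigroup and its application to a martingale representation problem.
arXiv:2608.03412, 2026.

\bibitem[EL94]{EL94}
K.~D. Elworthy and X.-M. Li.
Formulae for the derivatives of heat semigroups.
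\emph{J. Funct. Anal.}, 125:252--286, 1994.

\bibitem[HM06]{HM06}
M.~Hairer and J.~C. Mattingly.
Ergodicity of the 2D Navier-Stokes equations with degenerate stochastic forcing.
\emph{Ann. of Math.}, 164:993--1032, 2006.

\bibitem[Kun90]{Kun90}
H.~Kunita.
\emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem[LJR04]{LJR04}
Y.~Le~Jan and O.~Raimond.
Flows, coalescence and noise.
\emph{Ann. Probab.}, 32:1247--1315, 2004.

\bibitem[LR95]{LR95}
G.~Lebeau and L.~Robbiano.
Contr\^ole exact de l'\'equation de la chaleur.
\emph{Comm. Partial Differential Equations}, 20:335--356, 1995.

\bibitem[LSU68]{LSU68}
O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva.
\emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem[LX26]{LX26}
Z.~Liu and S.~Xiang.
Asymptotic strong Feller and weak observability inequality.
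arXiv:2607.17177, 2026.

\bibitem[Mar20]{Mar20}
V.~Marx.
A Bismut-Elworthy inequality for a Wasserstein diffusion on the circle.
arXiv:2005.04972, 2020 (version of July 2021).

\bibitem[Mar21]{Mar21}
V.~Marx.
Infinite-dimensional regularization of McKean-Vlasov equation with a Wasserstein diffusion.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 57:2315--2353, 2021.

\bibitem[vRS09]{vRS09}
M.-K. von Renesse and K.-T. Sturm.
Entropic measure and Wasserstein diffusion.
\emph{Ann. Probab.}, 37:1114--1191, 2009.

\bibitem[vRWW25]{vRWW25}
M.-K. von Renesse, F.-Y. Wang and A.~Wei\ss.
Strong Feller regularisation of 1-d nonlinear transport by reflected Ornstein-Uhlenbeck noise.
arXiv:2508.01355, 2025.

\end{thebibliography}

\end{document}
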